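\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathptmx}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\Grav}{\mathit{Grav}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The circle transfer, string topology, and the gravity operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Westerland's theorem that the gravity operad
acts on the generalized string homology of a closed oriented manifold.
Each gravity operation is obtained by conjugating a little disk
operation by the circle transfer and the projection to orbits. The
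Leibniz rule for the circle action shows that this is well defined and
respects substitution.
\end{abstract}

\maketitle

\section{Introduction}

Chas and Sullivan \cite{cs} discovered a product of degree $-d$ on the
homology of the free loop space $LM$ of a closed oriented $d$-manifold.
They used it to build operations on the \emph{string homology} of $M$,
the homology of the Borel construction $LM_{hS^1}$. If $p$ is the
projection from $H_*(LM)$ to $H_*(LM_{hS^1})$ and $\tau$ is the transfer
in the other direction, these operations are
$$\overline{m}_k(a_1\otimes\dots\otimes a_k)=p(\tau a_1\cdots\tau a_k),
\qquad k\geq 2.$$
The first of them is the string bracket.

In \cite{getz2d,getz0}, Getzler made the homology of the moduli spaces
$\sM_{0,k+1}$ of marked Riemann spheres into the \emph{gravity operad}.
Westerland \cite{wes} extended this to any ring homology theory $h_*$,
obtaining an operad with terms
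$$\Grav_{h_*}(k)=\Sigma h_*(\sM_{0,k+1}),\qquad k\geq2.$$
The class of a point gives an element $\iota_k$ of degree $1$, whose
action on an algebra is written $\{a_1,\dots,a_k\}$. Our purpose is to
give a short proof of the main theorem of \cite{wes}.

\begin{theorem}[Westerland]\label{main}
Suppose that the tangent bundle of a closed $d$-manifold $M$ is oriented
with respect to a ring homology theory $h_*$. Then
$\Sigma^{1-d}h_*(LM_{hS^1})$ is a $\Grav_{h_*}$-algebra. In singular
homology,
$\{a_1,\dots,a_k\}=\overline{m}_k(a_1\otimes\dots\otimes a_k)$.
\end{theorem}

Every element of $\Grav_{h_*}(k)$ is the projection $pu$ of a homology
class $u$ of the little disk operad. We let it act by
\begin{equation}\label{formula}
(pu)(a_1,\dots,a_k)=p\bigl(u(\tau a_1,\dots,\tau a_k)\bigr).
\end{equation}
The proof consists of checking that this formula makes sense and is
compatible with substitution.

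Like the proof in \cite{wes}, ours starts from the nonequivariant action
of the framed disk operad on $h_*(LM)$, due to Cohen--Jones and Voronov
(Theorem \ref{input}). The work in \cite{wes} lies in making the geometry
of that action equivariant. It requires twisted circle actions on
products of cactus spaces, a cactus transfer operad, a comparison of that
operad with the one built from disks, and equivariant Pontrjagin--Thom
collapse maps on loop spaces. We need none of these.

For ordinary homology a shorter argument is known. It goes back to
\cite[\S6]{cs}; see \cite[Theorem 8.5]{chen},
\cite[Proposition 24]{cg} and \cite[Theorem 1.1]{cel}. One expands the
Batalin--Vilkovisky operator on a $k$-fold product by induction on $k$,
deduces the generalized Jacobi relations for the $\overline{m}_k$, and
invokes Getzler's theorem that these relations present the gravity
operad. Our proof uses neither the expansion nor the presentation. This
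also accounts for its generality, since the Jacobi relation is false in
$\Grav_{h_*}$ for theories such as $KO_*$ (Remark \ref{jacobi}).

Several ingredients are borrowed. The axiomatic treatment of $p$ and
$\tau$ comes from the papers just mentioned, and the description of the
gravity operad as a kernel comes from \cite{getz2d}. Formula
\eqref{subst} below is a homological version of the identity defining the
rotational operads of Campos and Ward \cite{cw}, who obtain gravity
actions on negative cyclic homology from actions on chain complexes. The
appearance of the Hopf map alongside the circle operator is familiar from
topological Hochschild homology \cite{hess}.

\section{Summary of the paper}\label{summary}

Throughout, $h_*$ is the unreduced theory represented by a homotopy
associative and homotopy commutative ring spectrum. We work with graded
modules over its coefficient ring and use the Koszul sign rule. Operads
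are described by their partial substitutions $\circ_i$ and need not have
units.

\subsection{The circle transfer}

We take all $S^1$-spaces $X$ to be principal bundles, multiplying by
$ES^1$ where necessary, and put $E(X)=\Sigma h_*(X/S^1)$. The projection
and the transfer are natural maps
$$p:h_*(X)\to E(X),\qquad \tau:E(X)\to h_*(X)$$
of degrees $1$ and $0$. The Pontrjagin ring $h_*(S^1)$ acts on $h_*(X)$.
It is free over the coefficients on $1$ and the suspension class
$\Delta\in h_1(S^1)$, which maps to zero in $h_1(pt)$. Let
$\eta\in h_1(pt)$ be the image of the Hopf map, so that $2\eta=0$.

\begin{lemma}\label{transfer_lemma}
For every $X$,
\begin{equation}\label{three}
p\Delta=0,\qquad \Delta\tau=0,\qquad \tau p=\Delta+\eta.
\end{equation}
\end{lemma}

\subsection{Constructing new algebras}

Let $\sC_2$ be the little disk operad, with $S^1$ acting by rotation, and
let $f\sC_2=\sC_2\rtimes S^1$ be the framed disk operad \cite{sw}. Write
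$P(k)=h_*(\sC_2(k))$ and $G(k)=\Grav_{h_*}(k)$.

\begin{lemma}\label{exact_lemma}
For $k\geq2$ there is a $\Sigma_k$-equivariant isomorphism
$E(\sC_2(k))\cong G(k)$, and the following sequence is exact:
$$0\longrightarrow G(k)\xrightarrow{\ \tau\ }P(k)
\xrightarrow{\ \Delta\ }P(k)\xrightarrow{\ p\ }G(k)\longrightarrow0.$$
\end{lemma}

The operad structure on $G$ is the one for which $\tau$ is a map of
operads; we compare this with the definition of \cite{wes} in section
\ref{operad_section}. Our main step is the following.

\begin{theorem}\label{descent}
Let $B$ be an $h_*(f\sC_2)$-algebra, so that
$\Delta\in h_1(S^1)=h_1(f\sC_2(1))$ acts on $B$. Let $A$ be a graded
module, and let $p:B\to A$ and $\tau:A\to B$ be linear maps of degrees
$1$ and $0$ satisfying \eqref{three}. Then \eqref{formula} makes $A$ a
$\Grav_{h_*}$-algebra.
\end{theorem}

\subsection{String homology}

We quote one result from string topology.

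\begin{theorem}[Cohen--Jones, Voronov]\label{input}
For $M$ and $h_*$ as in Theorem \ref{main}, $\Sigma^{-d}h_*(LM)$ is an
$h_*(f\sC_2)$-algebra. The unary term $h_*(S^1)$ acts by rotation of
loops, and the class of a point of $f\sC_2(2)$ acts by the loop product.
\end{theorem}

This is the action of the homology of the cactus operad (\cite{cj}, and
\cite[Theorem 2.3.1]{chv}), transported along the equivalence between
cacti and framed disks \cite{vor,kauf}. Composing that equivalence with
complex conjugation if necessary, we may assume it preserves the
orientation of the circle in arity one.

\subsection{Structure of the paper}

Theorem \ref{descent} is proved in section \ref{algebra_section} and
applied to loop spaces in section \ref{string_section}. Section
\ref{tech_section} lists the standard properties (T1)--(T4) of transfer
maps and derives Lemmas \ref{transfer_lemma} and \ref{exact_lemma} from
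them.

\section{Constructing new algebras}\label{algebra_section}

\subsection{The Leibniz rule}

For $u\in P(k)$, the symbol $\Delta u$ always refers to the rotation
action on $\sC_2(k)$.

\begin{lemma}\label{leibniz}
Let $B$ be an $h_*(f\sC_2)$-algebra and let $u\in P(k)$.
\begin{enumerate}
\item If $v\in P(l)$ and $\Delta v=0$, then
$\Delta(u\circ_iv)=(\Delta u)\circ_iv$.
\item If $b_j\in B$ and $\Delta b_j=0$ for all $j$, then
$\Delta(u(b_1,\dots,b_k))=(\Delta u)(b_1,\dots,b_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in S^1\subset f\sC_2(1)$, $c\in\sC_2(k)$ and $c'\in\sC_2(l)$, the
following hold in $f\sC_2$, where $\gamma$ is the full substitution map:
$$t\cdot(c\circ_ic')=(t\cdot c)\circ_i(t\cdot c'),\qquad
t\circ_1c=\gamma(t\cdot c;\,t,\dots,t).$$
The diagonal $S^1\to(S^1)^n$ is based homotopic to the concatenation of
the coordinate circles. It therefore carries $\Delta$ to
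$\sum_j1\times\dots\times\Delta\times\dots\times1$. Hence
\begin{align*}
\Delta(u\circ_iv)&=(\Delta u)\circ_iv\pm u\circ_i\Delta v,\\
\Delta(u(b_1,\dots,b_k))&=(\Delta u)(b_1,\dots,b_k)
+\textstyle\sum_j\pm\,u(b_1,\dots,\Delta b_j,\dots,b_k).\qedhere
\end{align*}
\end{proof}

\subsection{The gravity operad}\label{operad_section}

By Lemma \ref{leibniz}(1), $\ker\Delta$ is a suboperad of $P$. By Lemma
\ref{exact_lemma}, $G$ therefore has exactly one operad structure with
\begin{equation}\label{tau_map}
\tau(x\circ_iy)=\tau x\circ_i\tau y.
\end{equation}
In singular homology this is Getzler's definition.

It agrees with Westerland's for every $h_*$. For $x\in E(X)$ and
$y\in E(Y)$, let $x*y\in E(X\times Y)$ be the image of $x\times y$ under
the relative transfer from $S^1\times S^1$ to its diagonal subgroup. In
\cite{wes}, $x\circ_iy$ is defined to be $(\circ_i)_*(x*y)$. Properties
(T2) and (T3) give
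\begin{equation}\label{star}
\tau(x*y)=\tau x\times\tau y,
\end{equation}
so \eqref{tau_map} holds by naturality. The same reasoning, with more
factors, applies to the full substitution maps of \cite{wes}.

For $u\in P(k)$ and $y\in G(l)$, where $k,l\geq2$, we have
\begin{equation}\label{subst}
pu\circ_iy=p(u\circ_i\tau y).
\end{equation}
Indeed, $\tau$ is injective, and \eqref{three} and Lemma \ref{leibniz}(1)
give
$$\tau p(u\circ_i\tau y)=(\Delta+\eta)(u\circ_i\tau y)
=\tau pu\circ_i\tau y=\tau(pu\circ_iy).$$

\subsection{The action}

\begin{proof}[Proof of Theorem \ref{descent}]
Write $a=(a_1,\dots,a_k)$ and $\tau a=(\tau a_1,\dots,\tau a_k)$. Since
$\Delta\tau=0$, Lemma \ref{leibniz}(2) gives
\begin{equation}\label{key}
(\Delta u)(\tau a)=\Delta(u(\tau a)).
\end{equation}
As $p\Delta=0$, the expression $p(u(\tau a))$ vanishes for
$u\in\im\Delta$. By Lemma \ref{exact_lemma}, $p$ identifies
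$P(k)/\im\Delta$ with $G(k)$. So \eqref{formula} defines a linear map
$G(k)\otimes A^{\otimes k}\to A$ of degree $0$. It is
$\Sigma_k$-equivariant because $p:P(k)\to G(k)$ and the action of $P(k)$
on $B$ are.

Next, for $y=pu$, equations \eqref{three} and \eqref{key} give
\begin{equation}\label{intertwine}
\tau(y(a))=(\Delta+\eta)(u(\tau a))=((\Delta+\eta)u)(\tau a)
=(\tau y)(\tau a).
\end{equation}

Finally, take $x=pu\in G(k)$ and $y\in G(l)$. Divide $k+l-1$ inputs into
consecutive blocks $a',a,a''$ of lengths $i-1$, $l$, $k-i$, and put
$\epsilon=(-1)^{|y||a'|}$. We use in turn \eqref{subst}, the fact that
$B$ is a $P$-algebra, and \eqref{intertwine}:
\begin{align*}
(x\circ_iy)(a',a,a'')
&=p\bigl((u\circ_i\tau y)(\tau a',\tau a,\tau a'')\bigr)\\
&=\epsilon\,p\bigl(u(\tau a',(\tau y)(\tau a),\tau a'')\bigr)\\
&=\epsilon\,p\bigl(u(\tau a',\tau(y(a)),\tau a'')\bigr)
=\epsilon\,x(a',y(a),a'').
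\end{align*}
The sign in the second line is $\epsilon$ because $\tau$ has degree $0$.
This is the associativity axiom for an algebra.
\end{proof}

\section{String homology}\label{string_section}

\subsection{The gravity action and the brackets}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=ES^1\times LM$, and put
$$B=\Sigma^{-d}h_*(X)=\Sigma^{-d}h_*(LM),\qquad
A=\Sigma^{-d}E(X)=\Sigma^{1-d}h_*(LM_{hS^1}).$$
We write the desuspension coordinates on the right, so that they introduce
no signs into $p$, $\tau$ or $\Delta$. Theorem \ref{input} and Lemma
\ref{transfer_lemma} supply the hypotheses of Theorem \ref{descent}, so
$A$ is a $\Grav_{h_*}$-algebra.

Let $m_k\in P(k)$ be the class of a point, so that $\iota_k=pm_k$. Since
$\sC_2(k)$ is connected, $m_k$ is an iterated composite of $m_2$ and acts
on $B$ as the $k$-fold loop product. Thus \eqref{formula} reads
$$\{a_1,\dots,a_k\}=p(\tau a_1\cdots\tau a_k).$$
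This holds for every $h_*$, and in singular homology the right side is
$\overline{m}_k(a_1\otimes\dots\otimes a_k)$.
\end{proof}

\begin{remark}\label{jacobi}
The reduced first stable homotopy group of $\sC_2(3)$ is
$H_1(\sC_2(3))$, which is detected by the winding numbers of the three
pairs of disks. In a full rotation each pair winds once. Hence
$\Delta m_3=\sum_\sigma(m_2\circ_1\Delta m_2)^\sigma$ in stable homotopy,
and so in $h_*$, where $\sigma$ runs over the cyclic permutations. By
\eqref{subst} and \eqref{three},
$$\sum_\sigma(\iota_2\circ_1\iota_2)^\sigma
=p(\Delta m_3+3\eta m_3)=\eta\,\iota_3.$$
A point is a retract of $\sM_{0,4}$, so the right side is nonzero whenever
$\eta\neq0$ in $h_1(pt)$. The Jacobi relation thus fails in
$\Grav_{h_*}$ for stable homotopy and for $KO_*$.
\end{remark}

\subsection{Unary operations}

The transfer operad of \cite{wes} also has a unary term
$G(1)=E(ES^1)=\Sigma h_*(BS^1)$, corresponding to the stack $\sM_{0,2}$.
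Its substitutions are again given by $*$, and satisfy \eqref{tau_map}.
For a reader who wishes to include this term in $\Grav_{h_*}$, we check
that the theorem remains true.

\begin{proposition}
The action of Theorem \ref{main} extends to $G(1)$.
\end{proposition}

\begin{proof}
Let $x\in G(1)$ and put $\bar x=\tau x\in h_*(ES^1)=h_*(pt)$. For any $X$
and $a\in E(X)$, define $x(a)=\pr_*(x*a)$, where
$\pr:ES^1\times X\to X$ is the projection. This is natural in $X$, and for
$X=ES^1$ it is the substitution in $G(1)$. The product $*$ is associative,
since by (T2) and (T3) both triple products are the transfer from
$(S^1)^3$ to its diagonal. Hence $(x\circ_1x')(a)=x(x'(a))$.

By \eqref{star}, $\tau(x(a))=\bar x\,\tau a$. Let $S^1$ act on the first
factor of $S^1\times X$. Then $\tau$ is injective on $E(S^1\times X)$, by
the computation in section \ref{config_section}, so $x$ acts there as
multiplication by $\bar x$. The action map $S^1\times X\to X$ carries
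$p(1\times b)$ to $pb$. By naturality, $x(pb)=\bar x\,pb$.

Now let $y\in G(k)$ with $k\geq2$. Applying the injection $\tau$ shows
that $x\circ_1y=\bar xy$ and $y\circ_ix=y\bar x$. The values of $y$ lie in
$\im p$, so $x(y(a))=\bar x\,y(a)$. They depend only on the classes
$\tau a_j$, so $y(\dots,x(a_i),\dots)=y(\dots,\bar xa_i,\dots)$. These are
the remaining axioms.
\end{proof}

\section{Proofs of technical results}\label{tech_section}

\subsection{Transfer maps}

Let $H\leq K$ be tori, possibly trivial, with Lie algebras
$\mathfrak h\leq\mathfrak k$, and let $X$ be a principal $K$-space. The
fibrewise Pontrjagin--Thom construction for $X/H\to X/K$ gives a map in
the stable homotopy category
$$\tau^K_H:S^{\mathfrak k}\wedge\Sigma^\infty(X/K)_+\longrightarrow
S^{\mathfrak h}\wedge\Sigma^\infty(X/H)_+ .$$
Our $\tau$ is induced by $\tau^{S^1}_1$. We use the following standard
properties; see \cite[Chapter IV]{lms} and \cite[\S2]{ms}.
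\begin{enumerate}
\item[(T1)] $\tau^K_H$ is natural for $K$-maps.
\item[(T2)] $\tau_K^K$ is the identity, and
$\tau^{K\times K'}_{H\times H'}=\tau^K_H\wedge\tau^{K'}_{H'}$ on a product
$X\times X'$. In particular, $\tau(x\times z)=\tau x\times z$ on
$X\times Z$ when $S^1$ acts trivially on $Z$.
\item[(T3)] $\tau^H_L\circ\tau^K_H=\tau^K_L$ for $L\leq H\leq K$.
\item[(T4)] For $X=K=S^1$, the map $\tau^{S^1}_1$ is the class in
$\pi_1^s(S^1_+)$ of the circle with its invariant framing.
\end{enumerate}
The class in (T4) is the fundamental class in ordinary homology, and its
image in $\pi_1^s$ is the Hopf map. So (T4) says that
$\tau p(1)=\Delta+\eta$ in $h_1(S^1)$.

\begin{proof}[Proof of Lemma \ref{transfer_lemma}]
Let $S^1$ act on $X\times S^1$ through $X$ alone. Since $S^1$ is abelian,
$\alpha(x,t)=t\cdot x$ is an equivariant map to $X$. On orbit spaces it
induces the projection $X/S^1\times S^1\to X/S^1$. As $\Delta$ maps to
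zero in $h_1(pt)$, it follows that $\alpha_*(a\times\Delta)=0$ for every
$a\in E(X)$. By (T1) and (T2),
\begin{align*}
\pm\,p\Delta b&=p\alpha_*(b\times\Delta)=\alpha_*(pb\times\Delta)=0,\\
\pm\,\Delta\tau a&=\alpha_*(\tau a\times\Delta)
=\tau\alpha_*(a\times\Delta)=0.
\end{align*}
Now let $S^1$ act on $S^1\times X$ through the first factor alone. The
action map $\mu:S^1\times X\to X$ is equivariant and
$b=\mu_*(1\times b)$. By (T1), (T2) and (T4),
\[
\tau pb=\mu_*\tau p(1\times b)=\mu_*\bigl((\Delta+\eta)\times b\bigr)
=(\Delta+\eta)b.\qedhere
\]
\end{proof}

\subsection{The circle action on little disks}\label{config_section}

\begin{proof}[Proof of Lemma \ref{exact_lemma}]
Let $z_1,\dots,z_k$ be the centers of the disks, and put
$Y=\sC_2(k)/S^1$. The direction of $z_2-z_1$ is an equivariant map to
$S^1$, so $\sC_2(k)\cong S^1\times Y$ as an $S^1$-space. Taking centers is
an equivariant map to the configuration space $F(\C,k)$ and a homotopy
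equivalence \cite{may}. Moving $(z_1,z_2)$ to $(0,1)$ gives
$F(\C,k)\cong\mathrm{Aff}(\C)\times\sM_{0,k+1}$, and the quotient of
$\mathrm{Aff}(\C)$ by $S^1$ is contractible. The $\Sigma_k$-map
$Y\to\sM_{0,k+1}$ with value $[z_1,\dots,z_k,\infty]$ is therefore a weak
equivalence. This proves the first assertion.

The sequence is exact for $S^1\times Y$, whatever the space $Y$. Put
$N=\tau p(1)=\Delta+\eta$; then $\Delta N=0$ by Lemma
\ref{transfer_lemma}. Both $\{1,\Delta\}$ and $\{1,N\}$ are bases of
$h_*(S^1)$. The stable splitting of $S^1_+$ gives
$h_*(S^1\times Y)=h_*(S^1)\otimes h_*(Y)$, and for $y,z\in h_*(Y)$ we have
$$\tau(\Sigma y)=N\times y,\qquad
\Delta(1\times y+N\times z)=\Delta\times y,\qquad
p(1\times y+\Delta\times z)=\Sigma y.$$
Thus $\tau$ is injective and $p$ is surjective, while
$\im\tau=N\times h_*(Y)=\ker\Delta$ and
$\im\Delta=\Delta\times h_*(Y)=\ker p$.
\end{proof}

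\begin{thebibliography}{LMSM86}

\bibitem[CEL20]{cel}
X.~Chen, F.~Eshmatov, and L.~Liu, \emph{Gravity algebra structure on the
negative cyclic homology of Calabi--Yau algebras}, J. Geom. Phys.
\textbf{147} (2020); arXiv:1903.01437.

\bibitem[CG10]{cg}
X.~Chen and W.~L. Gan, \emph{Batalin--Vilkovisky coalgebra of string
topology}, Pacific J. Math. \textbf{247} (2010); numbering as in
arXiv:0804.4748.

\bibitem[Che12]{chen}
X.~Chen, \emph{An algebraic chain model of string topology}, Trans. Amer.
Math. Soc. \textbf{364} (2012); numbering as in arXiv:0708.1197.

\bibitem[CHV06]{chv}
R.~L. Cohen, K.~Hess, and A.~A. Voronov, \emph{String topology and cyclic
homology}, Advanced Courses in Mathematics, CRM Barcelona, Birkh\"auser,
2006. Part I: R.~L. Cohen and A.~A. Voronov, \emph{Notes on string
topology}, arXiv:math/0503625.

\bibitem[CJ02]{cj}
R.~L. Cohen and J.~D.~S. Jones, \emph{A homotopy theoretic realization of
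string topology}, Math. Ann. \textbf{324} (2002), 773--798;
arXiv:math/0107187.

\bibitem[CS99]{cs}
M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem[CW18]{cw}
R.~Campos and B.~C. Ward, \emph{Gravity formality}, Adv. Math.
\textbf{331} (2018); arXiv:1707.00638.

\bibitem[Get94]{getz2d}
E.~Getzler, \emph{Two-dimensional topological gravity and equivariant
cohomology}, Comm. Math. Phys. \textbf{163} (1994), 473--489.

\bibitem[Get95]{getz0}
E.~Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann
surfaces}, The moduli space of curves, Progr. Math. \textbf{129},
Birkh\"auser, 1995, 199--230.

\bibitem[Hes96]{hess}
L.~Hesselholt, \emph{On the $p$-typical curves in Quillen's $K$-theory},
Acta Math. \textbf{177} (1996), 1--53.

\bibitem[Kau05]{kauf}
R.~M. Kaufmann, \emph{On several varieties of cacti and their relations},
Algebr. Geom. Topol. \textbf{5} (2005), 237--300.

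\bibitem[LMSM86]{lms}
L.~G. Lewis, Jr., J.~P. May, M.~Steinberger, and J.~E. McClure,
\emph{Equivariant stable homotopy theory}, Lecture Notes in Math.
\textbf{1213}, Springer, 1986.

\bibitem[May72]{may}
J.~P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in
Math. \textbf{271}, Springer, 1972.

\bibitem[MS00]{ms}
I.~Madsen and C.~Schlichtkrull, \emph{The circle transfer and
$K$-theory}, Geometry and topology: Aarhus (1998), Contemp. Math.
\textbf{258}, Amer. Math. Soc., 2000, 307--328.

\bibitem[SW03]{sw}
P.~Salvatore and N.~Wahl, \emph{Framed discs operads and
Batalin--Vilkovisky algebras}, Q. J. Math. \textbf{54} (2003), 213--231.

\bibitem[Vor05]{vor}
A.~A. Voronov, \emph{Notes on universal algebra}, Graphs and patterns in
mathematics and theoretical physics, Proc. Sympos. Pure Math.
\textbf{73}, Amer. Math. Soc., 2005, 81--103.

\bibitem[Wes08]{wes}
C.~Westerland, \emph{Equivariant operads, string topology, and Tate
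cohomology}, Math. Ann. \textbf{340} (2008), 97--142;
arXiv:math/0605080.

\end{thebibliography}

\end{document}
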